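# Designing template banks for spinning binary black holes at fixed false alarm probability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Template banks for gravitational-wave searches are spaced according to the fraction of sources that mismatch pushes below a fixed signal-to-noise ratio threshold $\rho$. A sparser bank also produces fewer false alarms, and so permits a lower threshold. We account for both effects in Gaussian noise at large $\rho$. We prove that at fixed false alarm probability a bank loses a fraction $3D/\rho^2$ of the optimal sensitive volume, where $D$ is a Kullback–Leibler divergence. The loss proportional to the mean mismatch, on which the present theory of optimal banks rests, cancels. In $d$ dimensions that theory asks for a number of templates proportional to $D^{-d/2}$. We show that order $D^{-d/4}$ is necessary and sufficient when candidates are ranked by their best template, and order $(\ln 1/D)^{d/2}$ when the template likelihoods are summed. In the second case, for $d\le4$, an explicit construction is asymptotically within 6% of the smallest possible bank. We also obtain the gain of an aligned-spin bank over a non-spinning bank without treating the templates as independent.

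## I. Introduction

Gravitational waves from binary black holes are found by filtering detector data against a bank of template waveforms. Capano, Harry, Privitera and Buonanno [1] combined geometric and stochastic placement to cover the four-dimensional space of masses and aligned spins with 60 766 templates, at a minimal match of 0.97. For their reference population they found a sensitive volume 1.3 times that of a non-spinning bank. This figure balances the extra signal-to-noise ratio (SNR) recovered against the extra false alarms, which they estimated by treating the templates as independent.

Placement has since been improved in many ways [2–4], and the filtering itself has become much faster [5]. The design criterion has changed little. One search in the latest catalog uses about $1.8\times10^6$ templates, with a minimal match of 0.97 for stellar-mass binaries and a quoted loss of 10% in detection rate [6].

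The minimal match makes placement a sphere covering problem [7, 8]. Allen [9] showed that the expected number of detections depends instead on the *mean* mismatch, so that the best bank is an optimal quantizer. His calculation holds the SNR threshold fixed. Keppel [10] included a trials factor, but took it to be independent of the template spacing. The closest earlier work is by Croce *et al.* [11], who let the threshold depend on the spacing. Using Bonferroni bounds for a one-parameter family of chirps, they found that adding templates beyond a certain density brings little benefit. We are not aware of a general formula for the net loss, or of any bound on the best bank at fixed false alarm probability.

We go beyond Refs. [1, 9–11] in three ways. First, we derive the net loss for a general bank and population, with an error bound that needs no parameter-space metric. Second, we show that the term linear in the mismatch cancels, and we bound the remaining loss over all placements and template weights. Third, we show that summing over templates makes the loss exponentially small, and we determine the required number of templates to within 6%.

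The statistics we study are not new. Population weights were advocated in Ref. [12], and sums over templates appear in Refs. [13, 14]. Our false alarm calculation uses the change of measure of Siegmund and Yakir [15], and the role of the weights has an analogue in sequential testing [16]. The lattices we recommend for summing are the sampling lattices of Petersen and Middleton [17]. Approximation by finite Gaussian mixtures in one dimension was studied, up to constant factors, in Ref. [18].

Section II states the results on bank design. Section III evaluates the gains they imply, and Sec. IV discusses their limits. Proofs are in the appendices. We report no simulations: every number below is either cited or evaluated from a stated formula.

## II. Template bank design

### A. Background

We whiten a segment of data from one or more detectors and write it as $s=au+n\in\mathbb R^m$. Here $n$ is standard Gaussian noise, $u$ is a unit-norm waveform, and $a$ is the optimal SNR. The standard normal density in $j$ dimensions is $\phi_j$, with $\phi=\phi_1$.

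For sources uniform in Euclidean volume, $a$ is independent of $u$ and has density $3a^{-4}$ on $a\ge1$. Let $\pi$ be the distribution of $u$, including coalescence time and phase. The likelihood ratio of the population is

$$
\Lambda(s)=\int\psi(\langle s,u\rangle)\,d\pi(u),\qquad 
\psi(y)=\int_1^\infty 3a^{-4}e^{ay-a^2/2}\,da. \tag{1}
$$

A bank is a set of unit vectors $v_1,\dots,v_J$, counting every sampled time and phase, with weights $w_j>0$ that sum to one. We consider two ranking statistics,

$$
T_{\max}=\max_j w_j\psi(\langle s,v_j\rangle),\qquad 
T_\Sigma=\sum_j w_j\psi(\langle s,v_j\rangle). \tag{2}
$$

With equal weights, $T_{\max}$ ranks candidates by their largest SNR. We write $[\![F]\!]$ for $\max_jw_jF(v_j)$ or $\sum_jw_jF(v_j)$, according to the statistic in use.

Set the threshold on $T$ so that the false alarm probability is $\alpha$. The sensitive volume $\mathcal V_T$ is proportional to the fraction of the population above this threshold. By the Neyman–Pearson lemma, no search can exceed the volume $\mathcal V_\Lambda$. We judge a bank by its *loss*,

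$$
\mathcal L=1-\mathcal V_T/\mathcal V_\Lambda. \tag{3}
$$

Let $\rho$ be a nominal SNR threshold, and let $S$ be the set of all signals and templates. Define

$$
W_u(z)=\sup_{v\in S,\ v\ne u}\frac{|\langle z,v-u\rangle|}{|v-u|}.
$$

We measure the size of the search by a number $H\ge\ln\rho$ for which the following hold, with $\delta=\sqrt H/\rho$.

1. Every weight is at least $e^{-H}$, and every signal is within distance $\delta$ of a template.
2. The ball of radius $\delta$ about any signal has $\pi$-probability at least $e^{-H}$.
3. $\mathbb E\,W_u(n)\le\sqrt H$ for every $u\in S$.
4. $|\ln\alpha+\rho^2/2|\le H$.

Condition 3 is automatic when $H\ge m$, and also when $S$ is finite and $H\ge2\ln(2|S|)$. For the smooth families of Sec. II C one can take $H=O(\ln\rho)$.

### B. Volume lost by a general bank

Consider the two probability densities

$$
f(s)=\int\phi_m(s-\rho u)\,d\pi(u),\qquad 
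g(s)=Z^{-1}[\![\phi_m(s-\rho v)]\!], \tag{4}
$$

where $Z$ normalizes $g$. The first describes data containing a signal of amplitude $\rho$. The second is the corresponding distribution that the ranking statistic implicitly assumes.

**Theorem 1.** *There are absolute constants $\rho_0,c_0>0$ such that, if $\rho\ge\rho_0$, $H\le c_0\rho$ and conditions 1–4 hold, then for either statistic*

$$
\mathcal L=\frac3{\rho^2}\left[D+O\!\left(\frac H\rho\right)\right],\qquad 
D=\int f\ln\frac fg\,ds. \tag{5}
$$

*The implied constant is absolute.*

The proof is in Appendix A. It assumes no manifold structure, so the theorem allows boundaries, the equal-mass line, and the degeneracy between mass ratio and spin.

The proof also gives the trials factor. For equal weights, the probability that noise exceeds SNR $\rho$ in some template is $JZ\,\phi(\rho)\rho^{-1}[1+O(H/\rho)]$, with $Z$ computed for $T_{\max}$. Treating the templates as independent amounts to setting $Z=1$.

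### C. Smooth waveform families

We now fix $m$ and let $\rho\to\infty$. The templates lie on a compact smooth submanifold $\mathcal M$ of the unit sphere, which may have a piecewise smooth boundary.

A signal is the normalized vector $u+\xi/\rho$, where $u\in\mathcal M$ has a positive Lipschitz density $p$. The random vector $\xi$ is orthogonal to $u$ and to $\mathcal M$, and represents physics that the templates omit. We take it to be a bounded function of $u$ and of an independent random variable, uniformly Lipschitz in $u$.

The *profile* of the bank is

$$
q(u)\propto[\![e^{-\rho^2(1-\langle u,v\rangle)}]\!],\qquad\int_{\mathcal M}q=1. \tag{6}
$$

We call a sequence of banks *regular* if $q$ stays between two positive constants and the weights are at least a fixed power of $1/\rho$.

**Proposition 2.** *Regular banks satisfy conditions 1–3 with $H=O(\ln\rho)$, and*

$$
D=\int_{\mathcal M}p\ln\frac pq+D_\perp+o(1),\qquad 
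D_\perp=\tfrac12\mathbb E|\xi|^2-I, \tag{7}
$$

*where $I$ is the mutual information between $\xi$ and $\xi+n$, given $u$.*

The proof is in Appendix B. We set $\xi=0$ until Sec. III B.

Let $\mathcal E(u)=\max_j\langle u,v_j\rangle$ be the effectualness, and suppose that $\rho^2(1-\mathcal E)$ stays bounded. Use $T_{\max}$ with weights $w_j\propto p(v_j)$. Then $q\propto p\,e^{-\rho^2(1-\mathcal E)}[1+o(1)]$, so

$$
\mathcal L=3\langle1-\mathcal E\rangle+\frac3{\rho^2}\ln\left\langle e^{-\rho^2(1-\mathcal E)}\right\rangle+o(\rho^{-2}), \tag{8}
$$

with averages taken over the population. This applies equally to geometric, stochastic and combined banks.

The first term of Eq. (8) is the fixed-threshold loss of Ref. [9]. The second is the volume regained by lowering the threshold. The two cancel at first order, because a noise peak falls between templates just as a signal does. When $\rho^2(1-\mathcal E)$ is small, what remains is

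$$
\mathcal L\simeq\tfrac32\rho^2\,\mathrm{Var}(\mathcal E). \tag{9}
$$

To study placement, we sample time and phase on a grid much finer than $1/\rho$, with weights independent of both. We assume that the remaining $d$ intrinsic parameters form a smooth space. On it we choose local coordinates $x$ in which the overlap of nearby waveforms, maximized over time and phase, is $1-|x-x'|^2/(2\rho^2)$.

Over a small region the metric and $p$ are constant. This leads to the *flat problem*: choose a periodic set of weighted points $x_j\in\mathbb R^d$, with number density $\nu$, to minimize

$$
D=\ln\langle q\rangle-\langle\ln q\rangle,\qquad q(x)=[\![\phi_d(x-x_j)]\!]. \tag{10}
$$

Averages are now over one period, which may contain any number of templates. We write $b_d$ for the volume of the unit ball.

### D. Maximizing over templates

For a lattice with equal weights, let $r$ be the distance to the nearest template. Expanding Eq. (10) for large $\nu$ gives

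$$
D=\tfrac18C\nu^{-4/d}[1+o(1)],\qquad C=\nu^{4/d}\,\mathrm{Var}(r^2). \tag{11}
$$

No choice of positions or weights improves on this power.

**Theorem 3.** *In the flat problem with $T_{\max}$, every bank of density at most $\nu$ satisfies*

$$
D\ge D_{\rm ball}(\nu)=\ln\int_0^1e^{-\beta t^{2/d}}dt+\frac{\beta d}{d+2},\qquad \beta=\tfrac12(b_d\nu)^{-2/d}. \tag{12}
$$

The proof is in Appendix C. For large $\nu$ the bound has the form (11), with $C=4d\,b_d^{-4/d}/[(d+2)^2(d+4)]$.

The lattice moments follow by splitting the Voronoi cell into cones over its facets. The values of $(\text{volume},\langle r^2\rangle,\langle r^4\rangle)$ are

- $(3\sqrt3/2,\ 5/12,\ 7/30)$ for the hexagonal lattice $A_2$;
- $(1/2,\ 19/128,\ 409/15360)$ for the body-centered cubic lattice $A_3^*$;
- $(2,\ 13/30,\ 3/14)$ for $D_4$.

The cubic lattice has $C=d/180$.

| $d$ | Lower bound on $C$ | Lattice | Its $C$ | Templates above the bound | $C$ for $\mathbb Z^d$ |
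|---|---|---|---|---|---|
| 2 | 0.00844 | $A_2$ | 0.00885 | 2.4% | 0.01111 |
| 3 | 0.01016 | $A_3^*$ | 0.01158 | 10% | 0.01667 |
| 4 | 0.01126 | $D_4$ | 0.01325 | 18% | 0.02222 |

*Table I. The coefficient in Eq. (11). Template numbers are compared at equal loss.*

At fixed threshold, a cubic lattice loses at most $\pi e/6\approx1.42$ times as much as the best bank, in any dimension [9]. That bound fails at fixed false alarm probability, where the ratio is at least 1.67 already for $d=4$.

### E. Summing over templates

Normalize $\langle q\rangle=1$ and put $\ell(q)=q-1-\ln q$, so that $D=\langle\ell(q)\rangle$. For a lattice with equal weights, Poisson summation gives

$$
q(x)=1+\sum_{k\ne0}e^{-|k|^2/2}e^{ik\cdot x}, \tag{13}
$$

where $k$ runs over the reciprocal lattice. The ratio $\ell(q)/(q-1)^2$ is decreasing. Hence, if $q\ge q_0>0$, Parseval's identity yields

$$
D\le\frac{\ell(q_0)}{(1-q_0)^2}\sum_{k\neq0}e^{-|k|^2}. \tag{14}
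$$

As $\nu\to\infty$, $q\to1$ uniformly and $D\sim\frac12\sum_{k\ne0}e^{-|k|^2}$. The shortest reciprocal vectors dominate. If the reciprocal lattice packs spheres with density $\Delta$, their length is $K=4\pi(\nu\Delta/b_d)^{1/d}$. The best exponent among lattices therefore belongs to the dual of the densest lattice packing, whose density we call $\Delta_{\rm lat}$. This proves the first half of the next theorem.

For the second half, recall the Cohn–Elkies bound [19] on packing density,

$$
\Delta_{\rm LP}=\inf_F\frac{b_d\,F(0)}{2^d\int F}. \tag{15}
$$

Here $F$ is real and even, $F(k)\le0$ for $|k|\ge1$, $\int F>0$, and the Fourier transform of $F$ is nonnegative. Both $F$ and its transform must decay as a power greater than $d$.

**Theorem 4.** *In the flat problem with $T_\Sigma$, as $\nu\to\infty$, the dual of the densest lattice packing attains*

$$
\ln(1/D)=[1+o(1)]\,16\pi^2(\nu\Delta_{\rm lat}/b_d)^{2/d}. \tag{16}
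$$

*Every bank of density at most $\nu$, with any positions and positive weights, satisfies*

$$
\ln(1/D)\le[1+o(1)]\,16\pi^2(\nu\Delta_{\rm LP}/b_d)^{2/d}, \tag{17}
$$

*uniformly in the bank and its period.*

Equation (17) is proved in Appendix C. The ratio $\Delta_{\rm LP}/\Delta_{\rm lat}$ is below 1.001 for $d=2$ and below 1.06 for $d=3,4$ [19]. It equals one for $d=1,8,24$ [19, 20], and a recent preprint establishes equality for $d=2$ [21]. Wherever the ratio is one, the lattice attains the optimal exponent among all banks.

### F. A construction for curved parameter spaces

A curved space admits no global lattice, but a local one is enough. We combine geometric and stochastic placement as follows.

1. Cover almost all of the intrinsic space with disjoint cubes of side $\rho^{1/4}$ in the coordinates $x$.
2. Fill each cube with the chosen lattice.
3. Add templates one at a time at points more than twice the covering radius from the bank, until no such point remains.
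4. Weight each template in proportion to the local density of the population.

Let $N$ be the number of intrinsic templates, $\Omega$ the intrinsic volume in the coordinates $x$, and $\nu=N/\Omega$. Let $\nu(D)$ be the infimum of the densities at which regular banks achieve divergence at most $D$ as $\rho\to\infty$.

**Corollary 5.** *As $D\to0$, $\nu(D)$ is of exact order $D^{-d/4}$ for $T_{\max}$. For $T_\Sigma$,*

$$
\frac{b_d}{\Delta_{\rm LP}}-o(1)\ \le\ \nu(D)\left[\frac{16\pi^2}{\ln(1/D)}\right]^{d/2}\le\ \frac{b_d}{\Delta_{\rm lat}}+o(1). \tag{18}
$$

*The construction above attains both upper bounds.*

The proof is in Appendix B. For comparison, the fixed-threshold criterion keeps only the first term of Eq. (8), and so asks for a density of order $D^{-d/2}$.

## III. Relative gain over existing banks

The numbers in this section are leading-order values in $\rho$.

### A. Banks placed by minimal match

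Put $\eta=\rho^2(1-\mathrm{MM})$, where MM is the minimal match. The covering radius $R$ in the coordinates $x$ then satisfies $R^2=2\eta$.

Non-spinning banks use the hexagonal lattice. Integrating over its cell gives

$$
D=\frac{5\eta}{12}+\ln\int_0^1\frac{1-e^{-\eta Y}}{\eta Y}\,dt,\qquad Y=\frac{3+t^2}4. \tag{19}
$$

At $\mathrm{MM}=0.97$ the fixed-threshold loss is 3.75%. Equation (19) gives 0.50% for $\rho=8$, and 0.94% for the network threshold $\rho=8\sqrt2$ used in Ref. [1].

The difference grows with dimension. For $D_4$, the quantity $r^2/2$ has mean $b=13\eta/30$ and variance $\sigma^2=167\eta^2/6300$. Since $(e^t-1-t)/t^2$ is increasing and $b-r^2/2\le b$,

$$
D\le\ln\left[1+\sigma^2(e^b-1-b)/b^2\right]. \tag{20}
$$

For $\rho=8$ and $\mathrm{MM}=0.95$ this gives $D<0.21$, a loss below 1%. The fixed-threshold estimate for the same bank is 6.5%. Reducing that estimate to 1% would take 42 times as many templates.

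Summing gives a further gain, with both searches now judged at the same false alarm probability. At $\rho=8$, a $D_4$ bank with $\mathrm{MM}=0.97$ has $\nu=1/(2R^4)=0.0339$. By Theorem 3, *every* maximized bank of this density has $D\ge0.0435$.

The reciprocal lattice of $D_4$ has $K=2\pi/R$. Its shells, at squared lengths $K^2,2K^2,\dots$, contain $24,24,96,24,144,\dots$ vectors [22]. In suitable coordinates $\theta_i$, the sum of $e^{ik\cdot x}$ over either of the first two shells is

$$
4\sum_ic_i^2+16\prod_ic_i-8\ \ge-8,\qquad c_i=\cos(\theta_i/2),
$$

by the inequality of arithmetic and geometric means. Equation (14) then gives two comparisons.

- For $K^2=6$ we have $q\ge0.569$ and $D\le0.0427$. This bank has $\nu=0.0116$. It is more sensitive than every maximized bank of density 0.0339, with 2.9 times fewer templates.
- At the full density 0.0339 we have $K^2=10.28$, $q\ge0.95$ and $D\le4.3\times10^{-4}$. The loss is a hundred times smaller than any maximized bank of that size can achieve.

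These figures describe regions where all four dimensions extend over many templates. Where the aligned-spin space is thin, $D$ must be computed from Eq. (5).

### B. Non-spinning banks

Let $\mathcal M$ be the non-spinning family, and let $\xi/\rho$ be the part of a spinning signal that it cannot reproduce. The fitting factor FF satisfies $\rho^2(1-\mathrm{FF})=|\xi|^2/2+o(1)$. By Proposition 2, an arbitrarily dense and optimally weighted non-spinning bank still loses

$$
\mathcal L_{\rm NS}=3\langle1-\mathrm{FF}\rangle-\frac{3I}{\rho^2}+o(\rho^{-2}). \tag{21}
$$

This is the volume that a dense, population-weighted aligned-spin bank recovers. The first term is its gain in SNR. The second is its false alarm penalty, which is set by the information that a threshold signal carries about the omitted spin effects. It does not grow with the number of spinning templates.

If $\xi$ has a single direction at each $u$, the capacity bound for a Gaussian channel gives

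$$
I\le\tfrac12\ln\left(1+2\rho^2\langle1-\mathrm{FF}\rangle\right).
$$

For a mean fitting factor of 0.97 and $\rho=8\sqrt2$, the net gain is then at least 6.4%, out of a nominal 9%.

## IV. Conclusions

At fixed false alarm probability, the volume lost by a template bank is governed by the divergence (5). The mean mismatch drops out. A search that keeps its best template should minimize the variance of the mismatch. A search that sums over templates should use the dual of a dense packing, and then needs only a power of $\ln(1/D)$ in template density. The lower bounds show that little further improvement is possible for either statistic.

The results have three main limits.

First, they are asymptotic. At present thresholds $H/\rho$ is not small, so Theorem 1 does not certify the percentages of Sec. III for a real search. Those should be checked with injections. Equation (21) also excludes the very poor fitting factors found in Ref. [1] for light, rapidly spinning binaries.

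Second, we assumed Gaussian noise. Reference [1] showed that $\chi^2$ re-weighting can penalize mismatch severely. A sparser bank would need consistency tests that are insensitive to the template spacing, such as those described in Ref. [2].

Third, the lower bounds concern the statistics (2). A search that interpolates between templates, or refines its grid around triggers [2], effectively uses a larger bank, and our bounds apply to that larger bank. Faster filtering [5] reduces the cost of each template and is complementary to reducing their number.

## Appendix A: Derivation of the volume loss

Here $[\![F]\!]$ may also denote $\int F\,d\pi$, in which case $T=\Lambda$. All three brackets are monotone, homogeneous and subadditive on nonnegative functions, and $[\![1]\!]\le1$. Put $\epsilon=H^2/\rho^2$, and note that $e^{-H}\le1/\rho$.

The function $\psi$ is increasing and convex. The product $\mu=\phi\psi$ is the probability density of $a$ plus a standard normal variable, so $\mu(y)=3y^{-4}[1+O(y^{-2})]$ for large $y$. Hence

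$$
\ln\psi(y)=\ln\psi(\rho)+\rho(y-\rho)+O(\epsilon)\quad\text{when }y-\rho=O(H/\rho). \tag{A1}
$$

Fix $u\in S$ and write $\delta_v=|v-u|$. We will need $[\![\mathbf 1_{\delta_v\le\delta}]\!]\ge e^{-H}$. By conditions 1 and 2, this holds for all three brackets when $u$ is a signal, and for the two bank brackets when $u$ is a template.

Decompose $s=xu+z$ with $z\perp u$, and put $W=W_u(z)$. Then

$$
\langle s,v\rangle=x-\tfrac12x\delta_v^2+\langle z,v\rangle,\qquad|\langle z,v\rangle|\le W\delta_v. \tag{A2}
$$

Define

$$
G(x)=[\![\exp(\rho\langle z,v\rangle-\tfrac12\rho x\delta_v^2)]\!],\qquad G=G(\rho).
$$

Restricting to $\delta_v\le\delta$ gives a lower bound, and completing the square gives an upper bound:

$$
-\tfrac32H-W\sqrt H\le\ln G\le\tfrac12W^2. \tag{A3}
$$

Let $z$ be standard normal in $u^\perp$. The function $W$ is convex and 1-Lipschitz in $z$. Condition 3 and Jensen's inequality give $\mathbb EW\le\sqrt H$, and Gaussian concentration [23] gives $P(W>\sqrt H+t)\le e^{-t^2/2}$. We call $z$ *typical* if $W\le5\sqrt H$. This fails with probability at most $e^{-8H}$.

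**The threshold crossing.** Write the threshold as $c=\psi(\rho)e^\tau$ with $|\tau|\le5H$, and let $z$ be typical. There are three ranges of $x\ge-\rho/2$.

(a) Suppose $x\ge\rho+40H/\rho$. Every $v$ with $\delta_v\le\delta$ has $\langle s,v\rangle\ge\rho+34H/\rho$. Therefore $T\ge ce^{8H}$.

(b) Suppose $x\le\rho-40H/\rho$. Equation (A2) bounds $\langle s,v\rangle$ by $x+W^2/(2x)$ when $x\ge\rho/2$, and by $\rho/2+2W$ when $|x|\le\rho/2$. In both cases $\langle s,v\rangle\le\rho-15H/\rho$, so $T<c$.

(c) Suppose $|x-\rho|\le40H/\rho$. Vectors with $\delta_v>40\delta$ have $\langle s,v\rangle\le\rho-160H/\rho$. They contribute at most $\psi(\rho)e^{-159H}$ to $T$ and $e^{-600H}$ to $G$, which is negligible by (A3). For the other vectors (A1) applies, and $\rho(x-\rho)\delta_v^2=O(\epsilon)$. Hence

$$
T=\psi(\rho)\,e^{\rho(x-\rho)}\,G\,[1+O(\epsilon)]. \tag{A4}
$$

On $x\ge-\rho/2$, the event $T>c$ therefore coincides with $x>x_T$, apart from an interval of length $O(\epsilon/\rho)$ about

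$$
x_T=\rho+(\tau-\ln G)/\rho. \tag{A5}
$$

By (A3), $|x_T-\rho|\le18H/\rho$.

**False alarms.** The measure $T_\Sigma(s)\phi_m(s)\,ds$ is the distribution of $xu+z$ when $u=v_j$ with probability $w_j$ and $x$ has density $\mu$. So, exactly,

$$
P_{\rm noise}(T>c)=\mathbb E_{u\sim w,\,z}\int\mu(x)\,\frac{\mathbf 1_{T>c}}{T_\Sigma}\,dx. \tag{A6}
$$

Since $T_\Sigma\ge T$, atypical $z$ and the range $x<-\rho/2$ contribute $O(e^{-8H}/c)$. So does range (a). In range (c) we have $\mu(x)=\mu(\rho)[1+O(\epsilon)]$ and

$$
T_\Sigma=c\,(G_\Sigma/G_T)\,e^{\rho(x-x_T)}[1+O(\epsilon)].
$$

Integrating over $x$ gives

$$
P_{\rm noise}(T>c)=\frac{\phi(\rho)}\rho\,Z'e^{-\tau}[1+O(\epsilon)],\qquad Z'=\mathbb E_{u\sim w,\,z}\frac{G_T}{G_\Sigma}. \tag{A7}
$$

Here $e^{-H}\le1/J\le Z'\le1$. The main term is thus at least $e^{-6H}/c$, which justifies absorbing the discarded terms. The same argument with $\pi$ in place of the bank applies to $\Lambda$, with $Z'=1$.

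Each statistic is convex in $s$, so its false alarm probability is continuous in $c$ over this range. By condition 4 and (A7), the value $\alpha$ is attained at some $|\tau|\le5H$. The two thresholds obey

$$
\tau_T-\tau_\Lambda=\ln Z'+O(\epsilon). \tag{A8}
$$

**Detections.** The detected fraction is $\mathcal V_T=\mathbb E_{u\sim\pi,\,z}\int\mu(x)\mathbf 1_{T>c}\,dx$. Equation (A5) gives $\mathcal V_\Lambda=\rho^{-3}[1+O(H/\rho^2)]$ and

$$
\mathcal V_\Lambda-\mathcal V_T=3\rho^{-4}\,\mathbb E(x_T-x_\Lambda)+O(\epsilon\rho^{-5}).
$$

By (A3) and the tail bound on $W$, atypical $z$ may be included in this expectation within the stated error. With (A8) we obtain

$$
\mathcal L=\frac3{\rho^2}\left[\mathbb E_{u\sim\pi,\,z}\ln\frac{G_\Lambda}{G_T}+\ln Z'+O(\epsilon)\right]. \tag{A9}
$$

**Identification with $D$.** We have $[\![\phi_m(s-\rho v)]\!]=\phi_m(s)e^{\rho x-\rho^2/2}G(x)$. It follows that

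$$
D=\mathbb E_{u\sim\pi}\ln\frac{G_\Lambda(x)}{G_T(x)}+\ln Z,\qquad Z=\mathbb E_{u\sim w}\frac{G_T(x)}{G_\Sigma(x)}, \tag{A10}
$$

where the expectations include $z$ and a normal variable $x$ with mean $\rho$ and unit variance. This differs from the bracket in (A9) only in that $x$ is not fixed at $\rho$.

The function $\ln G(x)$ is convex. For typical $z$ it is $O(H)$ on $[\rho/2,2\rho]$, by the argument for (A3). Hence

$$
|\ln G(x)-\ln G|=O(H|x-\rho|/\rho)\quad\text{for }|x-\rho|\le\rho/4.
$$

On this event, setting $x=\rho$ changes the first term of (A10) by $O(H/\rho)$, and the contribution to $Z$ by a factor $1+O(H/\rho)$.

The complementary event has probability $O(e^{-8H})$. Since $|\ln G(x)|\le H+2\rho(W+|x|)$, the Cauchy–Schwarz inequality bounds its contribution to the first term by $O(\rho^2e^{-4H})$. Its contribution to $Z$ is $O(e^{-8H})$, whereas $Z\ge e^{-H}$. Finally, $\epsilon\le H/\rho$. This proves Theorem 1. ∎

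## Appendix B: Reduction to the flat problem

**Proof of Proposition 2.** Let $k=\dim\mathcal M$. Regularity bounds the unnormalized profile below by a power of $1/\rho$, so every point of $\mathcal M$ is within $O(\sqrt{\ln\rho}/\rho)$ of a template. This gives condition 1. Condition 2 follows from $p>0$ and the boundedness of $\xi$. Condition 3 holds because $m$ is fixed.

Let $t$ be the distance from $s$ to $\rho\mathcal M$. For some constant $C_1$, both $f$ and $g$ lie between

$$
\rho^{-C_1}e^{-(t+C_1\sqrt{\ln\rho})^2/2}\quad\text{and}\quad\rho^{C_1}e^{-(t-C_1)_+^2/2}.
$$

Choose $L$ to be a large multiple of $\sqrt{\ln\rho}$. The region $t>L$ then contributes $O(1/\rho)$ to $D$, to $\int f$ and to $\int g$. In the region $t\le L$ we have $|\ln(f/g)|=O(\ln\rho)$.

Away from the boundary, write $s=\rho u+y$ with $y$ normal to $\mathcal M$ at $u$. Then $ds=\rho^k[1+O(L/\rho)]\,du\,dy$. By the same Gaussian bounds, only points $v\in\mathcal M$ with $\rho|u-v|=O(L)$ matter. For them $\langle y,v-u\rangle=O(|y||v-u|^2)$, so

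$$
|s-\rho v|^2=|y|^2+\rho^2|u-v|^2+O(L^3/\rho).
$$

The same holds for a displaced signal, with $y-\xi$ in place of $y$. Up to relative errors $L^{O(1)}/\rho$, we therefore have

$$
f\,ds=p(u)\,\mathbb E\big[\phi_{m-k}(y-\xi)\,\big|\,u\big]\,du\,dy,\qquad g\,ds=q(u)\,\phi_{m-k}(y)\,du\,dy.
$$

The points within $O(L)$ of the boundary of $\rho\mathcal M$ fill a volume $\rho^{k-1}L^{O(1)}$. Since $p$ and $q$ are bounded, they carry mass $L^{O(1)}/\rho$ under both densities, and contribute $o(1)$ to $D$.

Thus $D$ is $\int p\ln(p/q)$ plus the mean divergence of $\xi+n$ from $n$, up to $o(1)$. By the definition of mutual information, that divergence equals $\frac12\mathbb E|\xi|^2-I$. ∎

**Proof of Corollary 5.** Time and phase shifts are isometries of $\mathcal M$. Maximizing or summing over them leaves a Gaussian in the intrinsic coordinates $x$, times a smooth factor that can be absorbed in the weights. Within each cube, $p$ and the metric are constant up to relative errors $O(\rho^{-3/4})$.

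The bank of Sec. II F has bounded local density and bounded holes, so it is regular. Its profile, divided by $p$, agrees with that of the lattice up to a factor $1+o(1)$, except outside the cubes or within $O(L)$ of a face. These regions contain a fraction $o(1)$ of the volume and of the templates. So $D$ tends to its lattice value, and Eqs. (11) and (16) give the upper bounds.

Conversely, take any regular bank. By the chain rule for the divergence, $D$ is at least the population average over the cubes of $\ln\langle q\rangle-\langle\ln q\rangle$, up to $o(1)$.

Repeat the templates of one cube periodically. This changes $q$ by a factor $1+o(1)$, except within $O(L)$ of the faces. There the new profile is bounded above by a constant and below by a power of $1/\rho$. The divergence of the cube therefore changes by $o(1)$, and Theorems 3 and 4 apply to it.

For any $\zeta>0$, Markov's inequality shows that cubes of density at most $(1+\zeta)\nu$ fill at least a fraction $\zeta/(1+\zeta)-o(1)$ of the volume. Hence $D$ is at least a positive constant, depending only on $\zeta$ and the population, times the flat lower bound at density $(1+\zeta)\nu$. Letting $\nu\to\infty$ and then $\zeta\to0$ gives the lower bounds. ∎

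## Appendix C: Derivation of the lower bounds

**Proof of Theorem 3.** The region $P_j$ in which template $j$ attains the maximum is a convex polytope. It need not contain $x_j$. Let $\lambda_j$ be its share of the volume of one period, and put $r=|x-x_j|$. Concavity of the logarithm makes the weights cancel:

$$
D\ge\sum_j\lambda_jD_j,\qquad D_j=\ln\langle e^{-r^2/2}\rangle_{P_j}+\langle r^2/2\rangle_{P_j}. \tag{C1}
$$

We show that $D_j$ is at least its value for a centered ball of equal volume. Let $\omega(r)$ be the volume of the part of $P_j$ within distance $r$ of $x_j$. Let $\chi(r)$ be the fraction of the sphere of radius $r$ that lies in $P_j$. Wherever $\omega>0$, we claim that

$$
\chi\,r^{d-2}\le(\omega/b_d)^{(d-2)/d}. \tag{C2}
$$

For $d=1$ this follows from $\chi\le1$ and $\omega\le2r$. For $d=2$ it says that $\chi\le1$.

For $d\ge3$ we use the affine isoperimetric inequality [24]. A convex body of volume $\omega$, whose boundary has Gauss curvature $\kappa$ almost everywhere, satisfies

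$$
\left(\frac1{db_d}\oint\kappa^{1/(d+1)}dA\right)^{d+1}\le\left(\frac\omega{b_d}\right)^{d-1}.
$$

Apply this to the intersection of $P_j$ with the ball of radius $r$. The spherical part of its boundary has area $db_d\chi r^{d-1}$ and curvature $r^{-(d-1)}$. Hence

$$
\omega/b_d\ge\chi^{(d+1)/(d-1)}r^d\ge\chi^{d/(d-2)}r^d,
$$

which is (C2).

Since $\omega'(r)=db_d\chi r^{d-1}$, (C2) says that $r^2$ grows with $\omega$ at least as fast as $(\omega/b_d)^{2/d}$. We can therefore write $r^2/2=X+Y$, where $X=\frac12(\omega/b_d)^{2/d}$ and both $X$ and $Y$ are nondecreasing in $\omega$. For a uniform point of $P_j$, $\omega$ is uniform on $[0,|P_j|]$. Chebyshev's inequality for similarly ordered functions, followed by Jensen's inequality, gives

$$
\langle e^{-X-Y}\rangle\ge\langle e^{-X}\rangle\langle e^{-Y}\rangle\ge\langle e^{-X}\rangle e^{-\langle Y\rangle}.
$$

Thus $D_j\ge D_{\rm ball}(1/|P_j|)$.

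The right side of Eq. (12) is convex and increasing in $\beta$, and $\beta$ is convex and decreasing in $\nu$. So $D_{\rm ball}$ is convex and decreasing. Summing over cells of positive volume gives $\sum_j\lambda_j/|P_j|\le\nu$, and Jensen's inequality applied to (C1) completes the proof. ∎

**Proof of Eq. (17).** We first remove any concentrations of weight. We then apply a linear programming argument of the kind used for spherical designs [25]. Constants depend only on $d$.

Normalize $\langle q\rangle=1$, so that the total weight per unit volume is one. Call a template *heavy* if the weight within unit distance of it exceeds $Q=2e^2(2\pi)^{d/2}$. Then $q\ge2$ throughout that unit ball. Each heavy template places a fixed fraction of its Gaussian in this ball, and $q=O(\ell(q))$ for $q\ge2$. The heavy weight per unit volume is therefore $O(D)$.

Delete the heavy templates and call the remaining profile $\tilde q$. Every ball of radius $1/2$ now holds weight at most $Q$, so $\tilde q\le Q'$ for some constant $Q'\ge1$. With $\bar q=\min(q,Q')$,

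$$
(\tilde q-1)^2\le2(\bar q-1)^2+2(\bar q-\tilde q)^2\le4Q'\ell(q)+2Q'(q-\tilde q).
$$

Averaging gives

$$
\langle\tilde q\rangle=1-O(D),\qquad\mathrm{Var}(\tilde q)=O(D). \tag{C3}
$$

Let $\Omega_0$ be the volume of one period. For $k$ in the lattice reciprocal to the periods, put $c_k=\Omega_0^{-1}\sum_jw_je^{-ik\cdot x_j}$, summed over the remaining templates of one period. Then $c_0=\langle\tilde q\rangle$ and $\mathrm{Var}(\tilde q)=\sum_{k\ne0}|c_k|^2e^{-|k|^2}$.

Take a function $F$ allowed in Eq. (15), and let $\Delta_F$ be the ratio it gives there. For $K>0$ define

$$
h(x)=(2\pi)^{-d}\int F(k/K)e^{ik\cdot x}dk\ge0,\qquad \nu_K=\frac{h(0)}{F(0)}=\frac{b_d}{\Delta_F}\left(\frac K{4\pi}\right)^d.
$$

Let $h_{\rm per}$ be the sum of $h$ over all period translations. Poisson summation gives

$$
\frac1{\Omega_0}\sum_{i,j}w_iw_j\,h_{\rm per}(x_i-x_j)=\sum_kF(k/K)|c_k|^2. \tag{C4}
$$

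Keeping only the diagonal terms and applying the Cauchy–Schwarz inequality bounds the left side below by $h(0)c_0^2/\nu$. Since $F\le F(0)$ everywhere and $F(k/K)\le0$ for $|k|\ge K$, the right side is at most $F(0)[c_0^2+e^{K^2}\mathrm{Var}(\tilde q)]$. Therefore

$$
\mathrm{Var}(\tilde q)\ge c_0^2\,(\nu_K/\nu-1)\,e^{-K^2}.
$$

Choose $K$ so that $\nu_K=(1+\zeta)\nu$, with $0<\zeta\le1$. By (C3), either $D$ exceeds a positive constant or $c_0\ge1/2$. In both cases $D$ is at least a constant times $\zeta e^{-K^2}$, where

$$
K^2=16\pi^2\left[(1+\zeta)\nu\Delta_F/b_d\right]^{2/d}.
$$

Letting $\nu\to\infty$, and then $\zeta\to0$ and $\Delta_F\to\Delta_{\rm LP}$, proves Eq. (17). ∎
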